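# Layer solutions for fractional Laplacians with arbitrary potentials: existence in every dimension, uniqueness, and asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study layer solutions of $(-\Delta)^s u+G'(u)=0$ in $\mathbb R^n$, where $0<s<1$. For every $n$ and $s$, we prove that a layer exists if and only if $G'(\pm1)=0$ and $G>G(-1)=G(1)$ in $(-1,1)$. This answers a question of Cabré and Sire, who established the equivalence in low dimensions.

For $n=1$, we prove that the layer is unique up to translations, with no hypothesis on the shape of $G$ near its wells. We also find its exact asymptotic behavior for every potential.

## 1. Introduction

The subject of this paper is the equation
$$(-\Delta)^s u=f(u)\quad\text{in }\mathbb R^n,\tag{1.1}$$
where $s\in(0,1)$ and
$$(-\Delta)^su(x)=\mathrm{P.V.}\int\big(u(x)-u(y)\big)K(x-y)\,dy,\qquad K(z)=C_{n,s}|z|^{-n-2s}.$$
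The constant is chosen so that the symbol is $|\xi|^{2s}$. Throughout, $f\in C^{1,\gamma}(\mathbb R)$ with $\gamma>\max(0,1-2s)$, and $G'=-f$. Bounded solutions then belong to $C^{2,\beta}(\mathbb R^n)$ for some $\beta>0$, by [CS1, Lemma 4.4].

A *layer* is a bounded solution such that $u_{x_1}>0$ and $u(x_1,x')\to\pm1$ as $x_1\to\pm\infty$, for each $x'\in\mathbb R^{n-1}$. The limits need not be uniform in $x'$. Our starting point is the following result of Cabré and Sire.

**Theorem 1.1** ([CS2, Theorems 2.4 and 2.11]).

a) *A layer exists in $\mathbb R$ if and only if*
$$G'(-1)=G'(1)=0\quad\text{and}\quad G>G(-1)=G(1)\ \text{ in }(-1,1).\tag{1.2}$$
*It is unique up to translations provided that $f'(\pm1)<0$.*

b) *If $u$ is a layer in $\mathbb R^n$, then $G'(\pm1)=0$ and $G\ge G(-1)=G(1)$ in $(-1,1)$. Moreover, $u$ minimizes the energy among its compactly supported perturbations with values in $[-1,1]$.*

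Two questions remain after this theorem.

The first, posed in [CS2] after Theorem 2.11, is whether the inequality in b) is strict. For the classical Laplacian this follows from Modica's gradient bound [Mo]. The fractional version of that bound in [CS1] is one-dimensional. To our knowledge, strictness was available for $n\ge2$ only through one-dimensional symmetry theorems. These cover general nonlinearities when $n=2$ [CS2], when $n=3$ and $s\ge1/2$ [CC], and when $n=4$ and $s=1/2$ [FS]. In view of [dPKW], symmetry is not to be expected in all dimensions.

The second is whether uniqueness requires any condition at the wells. The sliding argument of [CS2] needs $G$ to be convex near $\pm1$. De Pas, Dipierro, Piccinini and Valdinoci [DDPV] proved uniqueness for general kernels and degenerate wells, assuming that $G''$ lies between positive multiples of two powers of the distance to the well. In that setting, [DDPV] and [DDV] bound the tails of the layer from above and below by two powers, which are different in general. See [PSV] for the variational theory with nondegenerate wells.

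We settle both questions and determine the tails exactly.

Several of our tools have a history. The uniqueness proof uses convexity with respect to the inverse function, an idea of Alberti and Bellettini [AB] developed in [CCELM] for integrable kernels. Identity (3.3) is a form of the Hamiltonian identity of [CS1]. Lemma 4.2 is a density estimate in the line of [CaC, SV]; for wells degenerating like a power, see [SZ, DFGV]. Section 5 uses the fractional perimeter of [CRS]. Studying the distance between two minimal hypersurfaces, as we do in Section 6, goes back to Frankel [Fr]; see also [I].

## 2. Results

### 2.1. Layer solutions in $\mathbb R^n$

Our main result is the following.

**Theorem 2.1.** *Let $n\ge1$ and $s\in(0,1)$. Equation (1.1) admits a layer in $\mathbb R^n$ if and only if (1.2) holds.*

A layer in $\mathbb R$ gives one in $\mathbb R^n$ by adding variables. Thus the task is to exclude a third absolute minimum of $G$ in $(-1,1)$. Nothing is assumed about the set of minima, which could be infinite or contain intervals.

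A third minimum would split the transition into two interfaces that repel each other. We show that they cannot stay in equilibrium, however they bend. The argument proves neither one-dimensional symmetry nor a pointwise Modica estimate.

### 2.2. Layer solutions in $\mathbb R$

**Theorem 2.2.** *Let $n=1$. Every solution $v$ of (1.1) with $|v|\le1$ and $v(\pm\infty)=\pm1$ is a layer. Any two such solutions differ by a translation.*

In particular, the layer is odd about its zero whenever $f$ is odd.

Let $G_+$ and $G_-$ be the convex envelopes of the restrictions of $G$ to $[0,1]$ and to $[-1,0]$.

**Theorem 2.3.** *Every layer $v$ in $\mathbb R$ satisfies*
$$\lim_{x\to\pm\infty}|x|^{2s}\,\big|G_\pm'(v(x))\big|=\frac{C_{1,s}}{s}.$$

**Remark 2.4.** If $G(t)-G(1)\sim A(1-t)^\alpha$ as $t\uparrow1$, with $\alpha\ge2$, the theorem gives
$$1-v(x)\sim\Big(\frac{C_{1,s}}{sA\alpha}\Big)^{1/(\alpha-1)}x^{-2s/(\alpha-1)}.$$
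If $G(t)-G(1)=e^{-1/(1-t)}$ near $1$, it gives $1-v(x)\sim(2s\log x)^{-1}$. For the fractional Laplacian, the theorem contains the bounds on $1\mp v$ of [CS2, DDPV, DDV]. Those papers also estimate $v'$, which we do not.

### 2.3. Outline of the paper

Section 3 contains two lemmas on monotone functions and the proofs of Theorems 2.2 and 2.3. In Section 4 we draw consequences from local minimality. Theorem 2.1 is proved in Section 5 for $s<1/2$ and in Section 6 for $s\ge1/2$. From now on, $L=(-\Delta)^s$ in any dimension.

## 3. Layer solutions in $\mathbb R$. Proof of Theorems 2.2 and 2.3

Let $k_s=C_{1,s}/(2s)$. For a finite nonatomic measure $\mu\ge0$ on $\mathbb R$, set
$$I_\mu(r)=k_s\iint_{y<r<z}(z-y)^{-2s}\,d\mu(y)\,d\mu(z).$$
A *profile* is a bounded nondecreasing Lipschitz function $V$ on $\mathbb R$ with $V''\ge-C$ in the sense of distributions. For a profile we write $\mu=dV$ and $I=I_\mu$. Splitting the integral according to the size of $z-y$ gives, for all $\varepsilon,T>0$,
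$$I(r)\le C\varepsilon^{2-2s}+C\varepsilon^{-2s}\mu(r-T,r+T)+CT^{-2s}.\tag{3.1}$$
Here $C$ depends only on $s$ and on bounds for $V$ and $V'$.

**Lemma 3.1.** *If $V$ is a profile, then $LV\in L^1_{\rm loc}(\mathbb R)$ and $\int_\alpha^\beta LV\,dV=I(\alpha)-I(\beta)$ for all $\alpha<\beta$.*

*Proof.* The function $V$ is twice differentiable almost everywhere. At such points, integration by parts gives
$$LV(r)=k_s\int_0^\infty\{V'(r-\sigma)-V'(r+\sigma)\}\,\sigma^{-2s}\,d\sigma .$$
Since $V'\in L^1\cap BV_{\rm loc}$, the integrand is integrable on $(\alpha,\beta)\times(0,\infty)$. Multiply by $V'(r)$, integrate, and use that for almost all $y<z$,
$$\chi_{(\alpha,\beta)}(z)-\chi_{(\alpha,\beta)}(y)=\chi_{\{y<\alpha<z\}}-\chi_{\{y<\beta<z\}}.\qquad\square$$

The next lemma finds points at which $I_\mu$ is small. It needs no bound on the density of $\mu$.

**Lemma 3.2.** *Let $\mu(\mathbb R)\le m$, $q\in\mathbb R$ and $\ell>0$. With $C=C(s)$, the following hold.*

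a) *Some $r\in(q+\ell,q+2\ell)$ satisfies $I_\mu(r)\le Cm\ell^{-2s}\mu(q,\infty)$.*

b) *If $\mu(-\infty,q)>0$, some $r\in(q,q+2\ell)$ satisfies $I_\mu(r)\le Cm\ell^{-2s}\mu(-\infty,r)$.*

*Proof.* Write $g(r)=\mu(-\infty,r)$. Given $\rho>0$, let $\mu_0=\mu(q,q+3\rho)$. By the Hardy–Littlewood maximal inequality, there is $r\in(q+\rho,q+2\rho)$ such that $\mu(r-\sigma,r+\sigma)\le C\mu_0\sigma/\rho$ for all $\sigma\le\rho$. Summing dyadically over the pairs with $z-y\le\rho$, and bounding the remaining pairs directly, we get
$$I_\mu(r)\le C\mu_0^2\rho^{-2s}+Cg(r)\int_\rho^\infty\mu(r,r+\sigma)\,\sigma^{-1-2s}\,d\sigma.\tag{3.2}$$
The choice $\rho=\ell$ proves a).

For b), let $\rho\in(0,\ell]$ be the largest number with $g(q+\rho)\ge m(\rho/\ell)^2$. Then $g(q+\sigma)\le m(\sigma/\ell)^2$ for all $\sigma\ge\rho$. Hence
$$\mu_0\le9m(\rho/\ell)^2\le9g(r),\qquad \mu(r,r+\sigma)\le m\min(1,9\sigma^2/\ell^2)\quad\text{for }\sigma\ge\rho.$$
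Both terms in (3.2) are therefore at most $Cm\ell^{-2s}g(r)$. $\square$

Part a) and its mirror image show that $\liminf_{r\to\pm\infty}I(r)=0$ for every profile. For a layer $v$ in $\mathbb R$, Lemma 3.1 says that $G(v)-I$ is constant. Normalizing $G(1)=0$, we obtain
$$G(v(x))=I(x)\quad\text{for all }x\in\mathbb R.\tag{3.3}$$

*Proof of Theorem 2.2.* **Step 1: monotonicity.** The function $V(x)=\sup_{\sigma\ge0}v(x-\sigma)$ is a profile with limits $\pm1$. It is locally constant on $\{V>v\}$. Thus, for $dV$-almost every $x$,
$$f(V(x))=Lv(x)=LV(x)+\int(V-v)(y)K(x-y)\,dy.$$
Integrate against $dV$ over intervals exhausting $\mathbb R$, chosen so that $I$ tends to zero at their endpoints. We obtain $G(-1)\ge G(1)$, with strict inequality unless $V\equiv v$.

The same argument for $-v(-x)$, whose potential is $G(-t)$, gives $G(1)\ge G(-1)$. Hence $V\equiv v$ and $v'\ge0$. The strong maximum principle for $Lv'=f'(v)v'$ yields $v'>0$.

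**Step 2: uniqueness.** Let $X,Y\in C^1(-1,1)$ be the inverses of two layers. By (3.3),
$$G(t)=k_s\iint_{-1<a<t<b<1}\big(X(b)-X(a)\big)^{-2s}\,da\,db,$$
and the same formula holds for $Y$. For $a<b$, set
$$N(a,b)=\big(Y(b)-Y(a)\big)^{-2s}-\big(X(b)-X(a)\big)^{-2s}.$$
Then
$$\iint_{a<t<b}N=0,\qquad\iint_{a<t<b}|N|\le2G(t)/k_s.$$

Let $\phi=\arctan(X-Y)$. The quantities $N(a,b)$ and $\phi(b)-\phi(a)$ have the same sign. The function $\phi_\varepsilon=\phi\,\chi_{(-1+\varepsilon,1-\varepsilon)}$ has bounded variation, so Fubini's theorem gives
$$\iint_{a<b}\big(\phi_\varepsilon(b)-\phi_\varepsilon(a)\big)N=\int\Big(\iint_{a<t<b}N\Big)\,d\phi_\varepsilon(t)=0.$$
The pairs separated by $-1+\varepsilon$ or by $1-\varepsilon$ contribute at most $C\{G(-1+\varepsilon)+G(1-\varepsilon)\}$ in absolute value. Consequently,
$$0\le\iint_{-1+\varepsilon<a<b<1-\varepsilon}\big(\phi(b)-\phi(a)\big)N\le C\{G(-1+\varepsilon)+G(1-\varepsilon)\}.$$
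The right side tends to $0$ with $\varepsilon$. The integrand is nonnegative, so it vanishes, and $X-Y$ is constant. $\square$

*Proof of Theorem 2.3.* By symmetry we consider only $+\infty$. For small $p>0$, let $t_p$ be any minimum point of $G(t)+pt$ on $[0,1]$. By (1.2), $t_p<1$ and $t_p\to1$ as $p\to0$. Write $t_p=v(x)$. We claim that $px^{2s}\to2k_s$ as $p\to0$.

Fix $\varepsilon\in(0,1/8)$ and let $\mu=dv$. Let $\mu_1$ be the restriction of $\mu$ to $(x,\infty)$. For $r>x$, minimality of $t_p$ and (3.3) give
$$p\,\mu(x,r)\ge I(x)-I(r)\ge k_s(r+\varepsilon x)^{-2s}\mu(-\varepsilon x,x)\,\mu(x,r)-I_{\mu_1}(r).$$
By Lemma 3.2 b), some $r\in(x+\varepsilon x,x+3\varepsilon x)$ satisfies
$$I_{\mu_1}(r)\le C(1-v(x))(\varepsilon x)^{-2s}\mu(x,r).$$
Hence $\liminf px^{2s}\ge2k_s(1+4\varepsilon)^{-2s}$.

Next let $\mu_2$ be the restriction of $\mu$ to $(\varepsilon x,x)$. For $x/2<r<x$,
$$p\,\mu(r,x)\le I(r)-I(x)\le2k_s(r-\varepsilon x)^{-2s}\mu(r,x)+I_{\mu_2}(r).$$
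The mirror image of Lemma 3.2 b) gives $r\in(x-3\varepsilon x,x-\varepsilon x)$ with
$$I_{\mu_2}(r)\le C(1-v(\varepsilon x))(\varepsilon x)^{-2s}\mu(r,x).$$
Hence $\limsup px^{2s}\le2k_s(1-4\varepsilon)^{-2s}$. This proves the claim.

Finally, for an arbitrary large $x$, put $p=-G_+'(v(x))$. This number is positive and tends to $0$ as $x\to\infty$. The value $v(x)$ lies between two, possibly equal, minimum points of $G(t)+pt$. The claim applies to both, so $px^{2s}\to2k_s=C_{1,s}/s$. $\square$

## 4. Consequences of local minimality

In the rest of the paper, $u$ is a layer in $\mathbb R^n$ with $n\ge2$. By Theorem 1.1 b), we may assume that $G\ge0=G(\pm1)$ in $[-1,1]$. Let
$$\mathcal Z=\{t\in[-1,1]:G(t)=0\}.$$
We must prove that $\mathcal Z=\{-1,1\}$.

A *gap* is a component of $[-1,1]\setminus\mathcal Z$. There is at least one gap, because bounded $s$-harmonic functions are constant. Since $-u(-x)$ is a layer for the potential $G(-t)$, every statement below has a *reflected* version. Constants may depend on $n,s,f$ and $\|u\|_{C^2}$, and are the same for all translates of $u$.

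We use the notation
$$Q(\varphi,\psi)=\frac12\iint(\varphi(x)-\varphi(y))(\psi(x)-\psi(y))K(x-y)\,dx\,dy,\qquad Q(\psi)=Q(\psi,\psi),$$
$$F_t(x)=\int(t-u(y))_+K(x-y)\,dy,\qquad \Psi(R)=\int_0^R\min(1,r^{-2s})\,dr.$$
The term $F_t$ is the repulsion exerted by the levels below $t$. Indeed,
$$L(u-t)_+=f(u)-F_t\quad\text{in }\{u>t\}.\tag{4.1}$$

Local minimality means that
$$Q(u,\psi)+\tfrac12Q(\psi)+\int\{G(u+\psi)-G(u)\}\ge0\tag{4.2}$$
for every compactly supported $\psi\in H^s(\mathbb R^n)$ with $|u+\psi|\le1$. In [CS2] it is stated for the extension problem. One obtains (4.2) by cutting off the extension of $\psi$ on large half-balls and approximating.

**Lemma 4.1.** *Let $t\in[-1,1)$ and $v=(u-t)_+$. Let $\phi\in H^s(\mathbb R^n)$ have compact support and values in $[0,\pi/2]$, and put $\eta=\sin^2\phi$. Then*
$$\tfrac12Q(\eta v)+\int\eta vF_t+\int\{G(u)-G(u-\eta v)\}\le\frac12\iint v(x)v(y)\sin^2(\phi(x)-\phi(y))K(x-y).$$

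*Proof.* Take $\psi=-\eta v$ in (4.2), and expand
$$Q(u,\eta v)=Q(\eta v)+Q((1-\eta)v,\eta v)+\int\eta vF_t.$$
Let subscripts denote values at $x$ and $y$. By the arithmetic-geometric mean inequality,
$$\big((1-\eta_x)v_x-(1-\eta_y)v_y\big)(\eta_xv_x-\eta_yv_y)\ge-v_xv_y\Big(\sqrt{\eta_x(1-\eta_y)}-\sqrt{\eta_y(1-\eta_x)}\Big)^2.$$
The last square equals $\sin^2(\phi_x-\phi_y)$. $\square$

The following density estimate needs no growth condition on $G$. That condition is replaced by truncating $u$ at the minimum point of a tilted potential.

**Lemma 4.2.** *Let $a\in\mathcal Z$ and $a<a'<1$, with $G>0$ in $(a,a']$. There is $\kappa>0$ such that, whenever $u(x_0)\ge a'$ and $R\ge1$,*
$$\int\frac{(u(y)-a)_+}{(R+|y-x_0|)^{n+2s}}\,dy\ge\kappa R^{-2s}.$$

*Proof.* Take $x_0=0$ and fix $a<a_1<a_2<a'$. Set $M=\{u>a_2\}$ and
$$\lambda(R)=\frac{\Psi(R)}R,\qquad\zeta(r)=\min\{1,(R/r)^{n+2s}\},\qquad\Theta(R)=R^{-n}\int_M\zeta(|x|)\,dx.$$
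It suffices to bound $\Theta$ from below.

**Step 1: an energy bound.** Apply Lemma 4.1 with $\phi_r=\frac\pi2\min\{1,(r+1-|x|)_+\}$, and write $\eta_r=\sin^2\phi_r$. We average in $r$ against the probability measure $-\zeta'(r)\,dr$, denoting averages by $\langle\cdot\rangle$. We have
$$\langle\chi_{B_r}\rangle=\zeta,\qquad\langle\chi_{B_{r+1}\setminus B_r}\rangle\le C\zeta/R.$$
Moreover, for $|x|\le|y|$,
$$\big\langle\sin^2(\phi_r(x)-\phi_r(y))\big\rangle\le C\zeta(|x|)\min\{1,|x-y|^2\}\min\Big\{1,\frac{1+|x-y|}R\Big\}.$$
By symmetry in $x,y$ and the bound $v\le2$, the averaged right side in Lemma 4.1 is at most $C\lambda(R)\int v\zeta$. On $B_{r+1}\setminus B_r$ we use $|G(u)-G(u-\eta_rv)|\le Cv$. We conclude that
$$\tfrac12\langle Q(\eta_rv)\rangle+\int_{\{u>t\}}\big\{G(u)-G(t)-C_0\lambda(R)(u-t)\big\}\zeta\le0,$$
with $C_0$ independent of $t$ and $R$.

Choose $t$ to minimize $\tau\mapsto G(\tau)-C_0\lambda(R)\tau$ on $[a,a_2]$. Then $G(t)\le C\lambda(R)$, so $t<a_1$ for large $R$. The expression in braces is nonnegative on $\{t<u\le a_2\}$. For large $R$, it is bounded below by a positive constant on $\{a_1<u\le a_2\}$. On $M$ it is at least $-C\lambda(R)$.

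For $w_r=t+\eta_rv$, we have
$$\{a_1<w_r<a_2\}\subset\big(\{a_1<u\le a_2\}\cap B_{r+1}\big)\cup\big(M\cap B_{r+1}\setminus B_r\big).$$
Hence some $r\ge R$ satisfies
$$Q(w_r)+|\{a_1<w_r<a_2\}|\le C\lambda(R)R^n\Theta(R).\tag{4.3}$$

**Step 2: an isoperimetric bound.** Define $\rho,\sigma$ by $|B_\rho|=|\{w_r\ge a_2\}|$ and $|B_{\rho+\sigma}|=|\{w_r>a_1\}|$. Riesz's rearrangement inequality, applied to truncations of $K$, gives
$$Q(w_r)\ge c\int_{B_\rho}\int_{B_{\rho+\sigma}^c}K(x-y)\ge c\rho^{n-1}\int_0^{\rho/2}(\sigma+\tau)^{-2s}\,d\tau.$$
Also $|\{a_1<w_r<a_2\}|\ge c\rho^{n-1}\sigma$. The left side of (4.3) is thus at least $c\rho^{n-1}\Psi(\rho)$.

Let $|B_{\rho_0}|=|M\cap B_R|$. Then $\rho_0\le\min(\rho,R)$ and $\rho_0\le CR\,\Theta(R)^{1/n}$. Since $\lambda(R)/\lambda(\rho_0)\le C((1+\rho_0)/R)^s$, we obtain
$$R^{-n}|M\cap B_R|\le C\,\Theta(R)\big(R^{-1}+\Theta(R)^{1/n}\big)^s.$$

**Step 3: iteration.** By definition,
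$$\Theta(R/2)\le2^{-2s}\Theta(R)+2^nR^{-n}|M\cap B_R|.$$
So there are $R_1\ge2$ and $\varepsilon_0>0$ such that $\Theta(R/2)\le\Theta(R)$ whenever $R\ge R_1$ and $\Theta(R)\le\varepsilon_0$. As $u$ is Lipschitz, $M$ contains a ball of fixed radius about $0$. Hence $\Theta\ge\varepsilon_1>0$ on $[1,R_1]$. It follows that $\Theta\ge\min(\varepsilon_0,\varepsilon_1)$ on $[1,\infty)$. $\square$

The reflected lemma bounds the repulsion from below. If $a\in\mathcal Z$, $-1<a'<a$, and $G>0$ in $[a',a)$, then
$$F_t(x)\ge\kappa\big(1+\operatorname{dist}(x,\{u\le a'\})\big)^{-2s}\quad\text{for all }t\ge a.\tag{4.4}$$

When $s<1/2$, we may take $\phi=\frac\pi2\chi_O$ in Lemma 4.1, for any bounded set $O$ with $\chi_O\in H^s$. For $t\in\mathcal Z$ this gives
$$\tfrac12Q(v\chi_O)+\int_OvF_t+\int_{O\cap\{v>0\}}G(u)\le\int_O\int_{O^c}v(x)v(y)K(x-y).\tag{4.5}$$
Also for $s<1/2$, the weight $\zeta_R(x)=(R+|x|)^{-n-1}$ satisfies
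$$\int(\zeta_R(x)-\zeta_R(y))_+K(x-y)\,dy\le C(R+|x|)^{-2s}\zeta_R(x).\tag{4.6}$$
This follows from $(\zeta_R(x)-\zeta_R(y))_+\le C\zeta_R(x)\min\{1,|x-y|/(R+|x|)\}$.

**Lemma 4.3.** *If $1$ is not isolated in $\mathcal Z$, then $s\ge1/2$ and there are infinitely many gaps.*

*Proof.* No gap ends at $1$. So (4.4) gives $F_t\ge\kappa(1+|x|)^{-2s}$ for all $t$ close to $1$, with $\kappa$ independent of $t$. Take such a $t\in\mathcal Z\setminus\{1\}$, and let $m=1-t$ and $v=(u-t)_+$. Note that $v\not\equiv0$.

Suppose that $s<1/2$. Apply (4.5) with $O=B_r$ and integrate against $-\zeta_1'(r)\,dr$. By (4.6),
$$\kappa\int v\,\zeta_1(1+|x|)^{-2s}\le Cm\int v\,\zeta_1(1+|x|)^{-2s}.$$
This is false for small $m$.

Suppose that there are finitely many gaps. Then $f=0$ on $[t,1]$ for small $m$. The function $\varphi=(1+|x|^2)^{s/2}$ satisfies $|L\varphi|\le C/\varphi$. For small $\varepsilon>0$, $v-\varepsilon\varphi$ attains a positive maximum. At the maximum point, $\varepsilon\varphi\le m$ and, by (4.1),
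$$F_t=-Lv\le-\varepsilon L\varphi\le Cm\varphi^{-2}.$$
This again gives $\kappa\le Cm$, which is false for small $m$. $\square$

## 5. Proof of Theorem 2.1 for $s<1/2$

Assume that $\mathcal Z\ne\{-1,1\}$. By Lemma 4.3 and its reflection, there are gaps $(-1,a_-)$ and $(a_+,1)$ with $a_-\le a_+$. Set $m_\pm=1\mp a_\pm$ and
$$v_j^+(x)=(u(jx)-a_+)_+,\qquad v_j^-(x)=(a_--u(jx))_+.$$
Inequality (4.5) holds for $u(j\,\cdot)$, with $G$ replaced by $j^{2s}G$. Taking for $O$ a ball, we see that $v_j^\pm$ are bounded in $H^s_{\rm loc}$ and that their potential energies tend to zero locally. Along a subsequence,
$$v_j^+\to m_+\chi_A,\qquad v_j^-\to m_-\chi_{A'}\quad\text{almost everywhere},$$
where $\chi_{A\cap B_r}$ and $\chi_{A'\cap B_r}$ belong to $H^s$ for all $r$.

Lemma 4.2 and its reflection pass to the limit by dominated convergence. They show that $|A|>0$ and $|A'|>0$. For almost every $z\in A'$ we have $u(jz)\to-1$, so the reflected lemma also gives
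$$\int_{A'}K(x-y)\,dy\ge c|x-z|^{-2s}\quad\text{for all }x\ne z.\tag{5.1}$$

Write $\mathcal K(E,E')=\int_E\int_{E'}K(x-y)$. We pass to the limit in (4.5) and in its reflection, using Fatou's lemma on the left and dominated convergence on the right. For bounded $O$ with $\chi_O\in H^s$, we obtain
$$\begin{aligned}\mathcal K(O,A^c)+\frac{2m_-}{m_+}\mathcal K(O,A')&\le\mathcal K(O,A\setminus O)&&\text{if }O\subset A,\\ \mathcal K(O,(A')^c)&\le\mathcal K(O,A'\setminus O)&&\text{if }O\subset A'.\end{aligned}$$
The second property is shared by every translate $A''=A'+\xi$.

Choose $\xi\ne0$ such that $S=A\cap A''$ has positive measure, and take $O=S\cap B_r$. By (5.1), $\mathcal K(O,A')\ge c|\xi|^{-2s}|O|$. Add the inequalities for $A$ and $A''$. Since $A\setminus A''\subset(A'')^c$ and $A''\setminus A\subset A^c$, we are left with
$$c|\xi|^{-2s}|S\cap B_r|\le2\mathcal K(S\cap B_r,B_r^c).$$
Integrating against $-\zeta_R'(r)\,dr$ and using (4.6), we find
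$$c|\xi|^{-2s}\int_S\zeta_R\le CR^{-2s}\int_S\zeta_R.$$
This is a contradiction for large $R$. $\square$

## 6. Comparison with sets of prescribed mean curvature. Proof of Theorem 2.1 for $s\ge1/2$

For $s\ge1/2$ the repulsion is of lower order than surface tension, so a blow-down loses it. Instead, we compare $u$ with functions of the distance to suitable sets. Put
$$\beta_\ell=\ell^{-2s}/\Psi(\ell).$$
This is the curvature that balances a repulsion acting from distance $\ell$. Note that $\ell\beta_\ell\to0$ as $\ell\to\infty$.

### 6.1. Envelopes

Let $D\ne\emptyset$ be compact and $d=\operatorname{dist}(\cdot,D)$. Let $t\in(-1,1)$ and $m=1-t$, and assume that
$$r_0:=\min_{\{u\ge t\}}d>0.$$
Define $V(r)=t$ for $r\le r_0$ and $V(r)=\max_{\{d\le r\}}u$ for $r>r_0$. Then $\max(u,t)\le V\circ d$.

Since $u$ has no local maximum, for every $r>r_0$ there is a *contact point* $x_r$ with
$$d(x_r)=r,\qquad u(x_r)=V(r)>t.$$
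Let $\nu$ be the unit vector pointing to $x_r$ from a nearest point of $D$. Then $V(r')\ge u(x_r+(r'-r)\nu)$ for $r'$ near $r$. Thus $V$ is a profile, with Lipschitz constant at most $\|\nabla u\|_\infty$. As before, $\mu=dV$ and $I=I_\mu$.

We denote by $P_\tau$ the heat semigroup. In every dimension, with the same constant $c_s>0$,
$$L=c_s\int_0^\infty(\mathrm{Id}-P_\tau)\,\tau^{-1-s}\,d\tau .$$
Inequalities for $\Delta d$ are understood in the sense of distributions.

**Lemma 6.1.** *Let $V$ be twice differentiable at $r>r_0$. Let $1\le\sigma\le\rho\le r_0$ and $|\beta|\sigma\le1$. Assume that $\Delta d\le\beta$ in $B_\rho(x_r)$. Then*
$$f(V(r))\ge LV(r)+F_t(x_r)-\beta J-Cm\sigma^{2-2s}\rho^{-2}-E,\tag{6.1}$$
*where*
$$E=c_s\int_{\sigma^2}^\infty\big(P_\tau(V\circ d)(x_r)-P_\tau V(r)\big)_+\tau^{-1-s}\,d\tau\le Cm\sigma^{-2s},$$
*and $J$ is a number satisfying, for every $T\in[1,\sigma]$,*
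$$c\,\mu(r-T,r+T)\big(\Psi(\sigma)-\Psi(T)\big)\le J\le Cm^{1-s}\Psi(\sigma).\tag{6.2}$$

*Proof.* In $B_\rho(x_r)$ we have $|\nabla d|=1$ almost everywhere. Since $P_\tau V$ is nondecreasing, $(P_\tau V)(d(z)+\beta\tau)$ is a supersolution of the heat equation in this ball. Its initial value is $V\circ d$. After adding the caloric function $m\rho^{-2}(|z-x_r|^2+2n\tau)$, it dominates $P_\tau(V\circ d)$ on the parabolic boundary. Hence
$$P_\tau(V\circ d)(x_r)\le P_\tau V(r+\beta\tau)+2nm\tau\rho^{-2}.$$
By (4.1) and $\max(u,t)\le V\circ d$,
$$f(V(r))-F_t(x_r)\ge c_s\int_0^\infty\big(V(r)-P_\tau(V\circ d)(x_r)\big)\tau^{-1-s}\,d\tau.$$
Using the previous bound for $\tau\le\sigma^2$, we obtain (6.1) with
$$J=c_s\int_0^{\sigma^2}\int_0^1(P_\tau V')(r+\theta\beta\tau)\,d\theta\;\tau^{-s}\,d\tau.$$

The upper bound in (6.2) follows from $P_\tau V'\le C\min(1,m\tau^{-1/2})$. For $T^2\le\tau\le\sigma^2$ we have $|\beta\tau|\le\sqrt\tau$, and so
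$$(P_\tau V')(r+\theta\beta\tau)\ge c\tau^{-1/2}\mu(r-T,r+T).$$
This gives the lower bound. $\square$

We will integrate (6.1) as follows. Suppose that a bounded measurable function $\omega$ satisfies
$$f(V)\ge LV+\omega\tag{6.3}$$
almost everywhere in $(r_0,r)$. Since $I(r_0)=0$, Lemma 3.1 yields
$$G(V(r))-G(t)+\int_{r_0}^r\omega\,dV\le I(r).\tag{6.4}$$

Fix now $a\in\mathcal Z$ and $a<a_1<a_2<1$, with $G>0$ in $(a,a_2]$. Given $b\in[a_2,1)$ and $\ell\ge1$, call $t$ *$(\ell,b)$-admissible* if $t<a_1$ and $t$ minimizes
$$\tau\mapsto G(\tau)-\Lambda_0\ell^{-2s}\tau\quad\text{on }[a,b].$$
The constant $\Lambda_0$ is fixed in the next proof. An admissible level satisfies $G(t)\le\Lambda_0\ell^{-2s}(t-a)$. If $G>0$ in $(a,b]$, admissible levels exist for large $\ell$ and tend to $a$ as $\ell\to\infty$.

**Lemma 6.2.** *There are positive constants $\Lambda_0,\Lambda,\ell_0,T,c_0,C$, independent of $b$ and $D$, with the following property. Let $\ell_0\le\ell\le r_0$, and let $t$ be $(\ell,b)$-admissible. Assume that $\Delta d\le\beta_\ell$ in $B_\ell(x_r)$ for all $r\in(r_0,r_0+5\ell)$. Then:*

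a) *There is $r_*<r_0+5\ell$ with $V(r_*)>b$ such that, whenever (6.3) holds almost everywhere in $(r_0,r_*)$,*
$$\int_{r_0}^{r_*}\omega\,dV\le C\ell^{-2s}\{(1-b)+(t-a)\}.$$

b) *If $a_1\le V(r)\le a_2$, then $\mu(r-T,r+T)\ge c_0$.*

c) *The inequality $\Delta d\le-\Lambda\beta_\ell$ cannot hold in all the above balls.*

*Proof.* Lemma 6.1 with $\sigma=\rho=\ell$ gives (6.3) with $\omega=-C\ell^{-2s}$. Apply Lemma 3.2 b) with $q=r_0+\ell$. Together with (6.4), it provides $r_1\in(r_0+\ell,r_0+3\ell)$ such that
$$G(V(r_1))-G(t)\le C_1\ell^{-2s}(V(r_1)-t).$$
Here $C_1$ does not depend on $\Lambda_0$. Take $\Lambda_0=C_1+1$. Admissibility then forces $V(r_1)>b$.

By Lemma 3.2 a), some $r_*\in(r_1,r_1+2\ell)$ satisfies $I(r_*)\le C\ell^{-2s}(1-b)$. Now a) follows from (6.4), the bound on $G(t)$, and $G\ge0$.

If $a_1\le V(r)\le a_2$, then (6.4) gives $I(r)\ge\min_{[a_1,a_2]}G-C\ell^{-2s}$. For large $\ell$, this and (3.1) imply b), with some $T\ge1$.

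Finally, suppose that $\Delta d\le-\Lambda\beta_\ell$ in all the balls. For large $\ell$ we have $\Lambda\ell\beta_\ell\le1$. By b) and (6.2), inequality (6.3) then holds with
$$\omega=\ell^{-2s}\big\{c\Lambda\chi_{[a_1,a_2]}(V)-C\big\}.$$
This contradicts a) if $\Lambda$ is large. $\square$

We will place ourselves in the above setting by sliding. Suppose that $\{u\ge t\}$ meets $\{d\le w\}$, where $w>0$. As $\lambda\to\infty$, $u(\cdot-\lambda e_1)\to-1$ uniformly on the compact set $\{d\le w\}$. So, for some $\lambda\ge0$, the maximum of $\tilde u=u(\cdot-\lambda e_1)$ on this set equals $t$. For the layer $\tilde u$ we then have $r_0=w$.

Since $\tilde u\le u$, its superlevel sets are contained in those of $u$, and its repulsion term is at least $F_t$. We refer to this operation as *sliding to distance $w$*.

### 6.2. The comparison sets

Let $h$ be bounded and measurable in $\mathbb R^n$, and negative outside $B_R$. Among sets of finite measure, the functional
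$$\operatorname{Per}(D)-\int_Dh$$
has a minimizer contained in $\overline{B_R}$, because intersecting with $B_R$ does not increase it. We identify a minimizer with the support of its characteristic function, which is compact and possibly empty.

We use the following classical facts.

- These sets satisfy uniform volume density estimates at scales below $c/\|h\|_\infty$. If $\|h_j\|_\infty\to0$, a subsequence of minimizers converges to a local perimeter minimizer, in $L^1_{\rm loc}$ and locally in Hausdorff distance [Ma].
- The boundary of a local perimeter minimizer is analytic near any point where it is touched by a ball, and its regular part is dense [Gi].
- For a local perimeter minimizer in all of $\mathbb R^n$, the regular part of the boundary is connected [BG].

**Lemma 6.3.** *Let $D$ be a minimizer for $h$, and $d=\operatorname{dist}(\cdot,D)$.*

a) *If $0<\rho<d(x)<\infty$ and $h\le\beta$ in $B_{d(x)+2\rho}(x)$, then $\Delta d\le\beta$ in $B_\rho(x)$.*

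b) *There is $\Lambda_1=\Lambda_1(n)$ such that, if $h\le-\Lambda_1/\ell$ in $B_\ell(y)$, then $y\notin D$.*

c) *Let $D^\pm$ be minimizers for $h^\pm$, with $h^++h^-\ge\delta>0$ in $B_R$. Then, for $r<R$,*
$$|B_r\setminus(D^+\cup D^-)|\le e^{-\delta(R-r)/2}|B_R|.$$

*Proof.* a) Let a smooth function $\varphi$ touch $d$ from below at $z\in B_\rho(x)$. Let $y\in D$ be nearest to $z$. Since $\varphi\le|\cdot-y|$ near $z$, the gradient $\nu=\nabla\varphi(z)$ is a unit vector and $\varphi_{\nu\nu}(z)\le0$. The restriction of $\psi=\varphi(\cdot+z-y)$ to $D$ has a local maximum at $y$, which we may assume to be strict.

If $\Delta\varphi(z)>\beta$, then $\operatorname{div}(\nabla\psi/|\nabla\psi|)>\beta\ge h$ near $y$. By the divergence theorem, removing from $D$ a small cap $\{\psi>\psi(y)-\varepsilon\}$ around $y$ lowers the functional. This is impossible. Thus $\Delta d\le\beta$ in the viscosity sense, and hence in distributions.

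b) Suppose that $y\in D$, and let $g(r)=|D\cap B_r(y)|>0$. Comparison with $D\setminus B_r(y)$ and the isoperimetric inequality give
$$c\,g^{(n-1)/n}+\frac{\Lambda_1}{\ell}g\le2g'\quad\text{almost everywhere in }(0,\ell).$$
Hence $g(\ell)\ge e^{\Lambda_1/4}g(\ell/2)\ge ce^{\Lambda_1/4}\ell^n$. This is impossible for large $\Lambda_1$.

c) Let $O=(D^+\cup D^-)^c$ and $g(r)=|O\cap B_r|$. Compare each $D^\pm$ with $D^\pm\cup(O\cap B_r)$. Inside $B_r$, the two competitors are $D^+\cup(D^-)^c$ and the complement of $D^+\cap(D^-)^c$. By submodularity, the sum of their perimeters in $B_r$ is at most that of $D^+$ and $D^-$. Adding the two minimality inequalities, we obtain $\delta g\le2g'$ almost everywhere in $(0,R)$. Integration gives the claim. $\square$

### 6.3. The minima $\pm1$ are isolated

**Proposition 6.4.** *The points $\pm1$ are isolated in $\mathcal Z$.*

*Proof.* By reflection, it is enough to treat $1$. Suppose that it is not isolated. By Lemma 4.3, there are gaps $(b,a)$ and $(b',a')$ with $a\le b'<a'<1$. Let $A=\{u\le a\}$. By (4.4),
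$$F_t\ge\kappa(1+\operatorname{dist}(\cdot,A))^{-2s}\quad\text{for all }t\ge a'.\tag{6.5}$$

Apply the reflected Lemma 6.2 to the gap $(b,a)$. Let $\Lambda$ be its constant and, for large $\ell$, let $t_\ell\le a$ be an admissible level, with $t_\ell\to a$. Set $N=\{\operatorname{dist}(\cdot,A)<8\ell\}$ and
$$(h^+,h^-)=\begin{cases}(2\Lambda\beta_\ell,\,-\Lambda\beta_\ell)&\text{in }B_R\cap N,\\(-\Lambda_1/\ell,\;2\Lambda_1/\ell)&\text{in }B_R\setminus N,\\(-\Lambda_1/\ell,\,-\Lambda_1/\ell)&\text{outside }B_R.\end{cases}$$
We take $\ell$ so large that $2\Lambda\ell\beta_\ell\le\min(1,\Lambda_1)$. Let $D^\pm$ be corresponding minimizers.

We first claim that $D^-$ is at distance greater than $\ell$ from $\{u\le t_\ell\}$. Otherwise, slide to distance $\ell$, in the reflected sense. For $r<6\ell$, the contact points lie in $A$, so $h^-\le-\Lambda\beta_\ell$ in $B_{8\ell}(x_r)$. Lemma 6.3 a) then contradicts Lemma 6.2 c).

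Next let $t\in\mathcal Z\cap[a',1)$ and $m=1-t$. We claim that $D^+$ is at distance greater than $\ell$ from $\{u\ge t\}$ if $m$ is small, independently of $\ell$ and $R$. Otherwise, slide to distance $\ell$.

By Lemma 6.3 b), $D^+$ lies within distance $9\ell$ of $A$. So the contact points with $r<4\ell$ lie within distance $13\ell$ of $A$. Also, $\Delta d\le2\Lambda\beta_\ell$ outside $D^+$. By (6.5) and Lemma 6.1 with $\sigma=\rho=\ell$, inequality (6.3) holds in $(\ell,4\ell)$ with
$$\omega=\ell^{-2s}\big(c\kappa-C\Lambda m^{1-s}-Cm\big).$$
Since $G(t)=0$, inequality (6.4) gives $\omega\,(V(r)-t)\le I(r)$. Lemma 3.2 b), with $q=2\ell$, now yields $\omega\le Cm\ell^{-2s}$. This is false for small $m$, which proves the claim.

Fix such a $t$, and then take $\ell$ large. The two claims show that neither $D^+$ nor $D^-$ meets $B_{\ell/2}$, whatever the value of $R$. Since $h^++h^-\ge\Lambda\beta_\ell$ in $B_R$, this contradicts Lemma 6.3 c) as $R\to\infty$. $\square$

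### 6.4. End of the proof

Assume that $\mathcal Z\ne\{-1,1\}$. By Proposition 6.4, there are gaps $(-1,a_-)$ and $(a_+,1)$ with $a_-\le a_+$. We use Lemma 6.2 with $a=a_+$ and with $a_1,a_2$ trisecting $(a_+,1)$. We use its reflection in the same way on $(-1,a_-)$.

The last step will fix small constants $\varepsilon,\delta,\vartheta\in(0,1)$, in this order. We take $\varepsilon$ smaller than one third of the length of each of the two gaps.

**Step 1: choice of the sets.** Let $\theta_j\downarrow0$ and $b_j=1-\theta_j^2$. Choose $w_j\to\infty$ so fast that $\ell_j=\theta_jw_j\to\infty$ and
$$w_j\beta_{\ell_j}\to0.\tag{6.6}$$
We also require that there be $(\ell_j,b_j)$-admissible levels $t_j$ with $t_j-a_+\le\theta_j^2$, and likewise for the reflected problem. Set
$$\delta_j=\delta\beta_{w_j},\qquad\rho^+=\operatorname{dist}(\cdot,\{u\ge a_++\varepsilon\}),\qquad\rho^-=\operatorname{dist}(\cdot,\{u\le a_--\varepsilon\}),$$
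$$h_j^\pm=\begin{cases}-\delta_j/2&\text{in }\{\rho^\pm<\rho^\mp\}\cup B_{R_j}^c,\\ \delta_j&\text{elsewhere}.\end{cases}$$
Then $h_j^++h_j^-\ge\delta_j/2$ in $B_{R_j}$. By Lemma 6.3 c), we can choose $R_j$ so large that one of the minimizers $D_j^\pm$ meets $B_{w_j/2}$. After reflecting and passing to a subsequence, we may assume that this is $D_j:=D_j^+$.

For large $j$, the set $\{u\ge t_j\}$ also meets $B_{w_j/2}$. Slide to distance $w_j$, and denote by $u_j,d_j,V_j$ the resulting translate, distance function and envelope. Outside $D_j$ we have $\Delta d_j\le\delta_j\le\beta_{\ell_j}$, so Lemma 6.2 applies. Every $\omega$ satisfying (6.3) therefore obeys
$$\int_{w_j}^{r_*}\omega\,dV_j\le C\theta_j^2\ell_j^{-2s}=o(w_j^{-2s}).\tag{6.7}$$

**Step 2: flatness at the contact points.** Take any $r_j\in(w_j,w_j+5\ell_j)$, with contact point $x_j$. We claim that, along a subsequence and for some unit vector $\nu$,
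$$w_j^{-1}d_j(x_j+w_jz)\to(1+\nu\cdot z)_+\quad\text{locally uniformly in }z.\tag{6.8}$$

Since $w_j\delta_j\to0$, the sets $(D_j-x_j)/w_j$ subconverge to a local perimeter minimizer $D_\infty$ in $\mathbb R^n$. The left side of (6.8) tends to its distance function $d_\infty$. The closed sets
$$A_j=(\{u_j\ge t_j\}-x_j)/w_j$$
subconverge, in the sense of Kuratowski, to a closed set $A_\infty$. We have $0\in A_\infty$, $d_\infty(0)=1$, and $d_\infty\ge1$ on $A_\infty$.

The set $A_\infty$ has the following property. If $\psi$ is smooth, $\psi|_{A_\infty}$ has a local minimum at $p$, and $\nabla\psi(p)\ne0$, then
$$\operatorname{div}(\nabla\psi/|\nabla\psi|)(p)\ge0.\tag{6.9}$$
Suppose not. We may assume that the minimum is strict. For small $\eta>0$, the compact set $H=\{\psi\le\psi(p)\}\cap\overline{B_\eta(p)}$ meets $A_\infty$ only at $p$. For a much smaller $\eta'>0$, let
$$D'=\{\operatorname{dist}(\cdot,H^c)\ge\eta'\},\qquad d'=\operatorname{dist}(\cdot,D').$$
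The restriction $d'|_{A_\infty}$ attains its minimum $\eta'$ only at $p$. Near $p$, the function $d'-\eta'$ is the signed distance to $\partial H$, so $\Delta d'\le-c<0$ there.

The points of $A_j$ at which $d'\le\min_{A_j}d'+5\theta_j$ converge to $p$. Consider then the layer $u_j$, the level $t_j$ and the set $x_j+w_jD'$. For large $j$, the distance to this set has Laplacian at most $-c/w_j$ in all the balls of Lemma 6.2. By (6.6), $-c/w_j\le-\Lambda\beta_{\ell_j}$. This contradicts Lemma 6.2 c), and proves (6.9).

Now let $y\in D_\infty$ be nearest to $0$, and put $\nu=-y$. Near $y$, the boundary $\partial D_\infty$ is an analytic minimal graph in the direction $\nu$. The set $A_\infty-\nu$ contains $y$ and does not meet the interior of $D_\infty$. By (6.9), its lower envelope, truncated from above by a constant, is a viscosity supersolution of the minimal surface equation. It touches the graph from above at $y$. By the strong maximum principle, $z+\nu\in A_\infty$ for all $z\in\partial D_\infty$ near $y$.

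For these $z$ we have $d_\infty(z+\nu)\ge1$. So $z$ is a nearest point to $z+\nu$, and the normal at $z$ is $\nu$. Hence $\partial D_\infty$ is flat near $y$. Its regular part is analytic, connected and dense, so $D_\infty$ is a half-space. This proves (6.8).

**Step 3: the error term.** We apply Lemma 6.1 with $\rho=w_j$ and $\sigma=\vartheta w_j$. We claim that
$$E=o(w_j^{-2s})\quad\text{uniformly for }r\in(w_j,w_j+5\ell_j).\tag{6.10}$$
It suffices to check this along the subsequences of Step 2.

Recall that $V_j$ is nondecreasing, and constant on $(-\infty,w_j]$. By (6.8), for each fixed $\tau>0$,
$$P_{w_j^2\tau}(V_j\circ d_j)(x_j)\le P_{w_j^2\tau}V_j\big(r_j+o(w_j)\big)+o(1)=P_{w_j^2\tau}V_j(r_j)+o(1).$$
The last equality uses $|(P_{w_j^2\tau}V_j)'|\le C/(w_j\sqrt\tau)$. Dominated convergence on $\tau\in(\vartheta^2,\infty)$ gives (6.10).

**Step 4: the contradiction.** It remains to estimate $F_{t_j}(x_r)-\beta J$ in (6.1). We can always take $\beta=\delta_j$. By (6.2), this gives
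$$F_{t_j}(x_r)-\beta J\ge-C\delta w_j^{-2s}.$$
If $V_j(r)\ge a_++\varepsilon$, then $\rho^+(x_r)=0$, because $u\ge u_j$. For such $r$ we distinguish two cases.

*Case 1: $\rho^-(x_r)\le8w_j$.* By (4.4), $F_{t_j}(x_r)\ge\kappa_\varepsilon w_j^{-2s}$ for some $\kappa_\varepsilon>0$. If $\delta$ is small in terms of $\varepsilon$, then
$$F_{t_j}(x_r)-\delta_jJ\ge\delta w_j^{-2s}.$$

*Case 2: $\rho^-(x_r)>8w_j$.* Then $\rho^+<\rho^-$ in $B_{4w_j}(x_r)$. By Lemma 6.3 a), we can take $\beta=-\delta_j/2$, so that $F_{t_j}(x_r)-\beta J\ge0$. If moreover $a_1\le V_j(r)\le a_2$, then Lemma 6.2 b) and (6.2) give $J\ge c\Psi(w_j)$ for large $j$. Hence $-\beta J\ge c\delta w_j^{-2s}$.

Combining these bounds with (6.10), we see that (6.3) holds with
$$\omega=w_j^{-2s}\Big\{c\delta\,\chi_{[a_1,a_2]}(V_j)-C\delta\,\chi_{\{V_j<a_++\varepsilon\}}-C\vartheta^{2-2s}-o(1)\Big\}.$$
Here $c$ and $C$ are independent of $\varepsilon,\delta,\vartheta$. Since $a_+\le t_j<a_1$ and $V_j(r_*)>a_2$, inequality (6.7) yields, as $j\to\infty$,
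$$c\delta(a_2-a_1)\le C\delta\varepsilon+C\vartheta^{2-2s}.$$
Choose $\varepsilon$ so that $C\varepsilon<c(a_2-a_1)/2$, for both the problem and its reflection. Then choose $\delta$ as required in Case 1, and finally take $\vartheta$ small. The last inequality fails.

Therefore $\mathcal Z=\{-1,1\}$. Together with Section 5 and Theorem 1.1, this proves Theorem 2.1. $\square$

## References

[AB] G. Alberti, G. Bellettini, *A nonlocal anisotropic model for phase transitions. Part I: the optimal profile problem*, Math. Ann. 310 (1998).

[BG] E. Bombieri, E. Giusti, *Harnack's inequality for elliptic differential equations on minimal surfaces*, Invent. Math. 15 (1972).

[CaC] L. Caffarelli, A. Córdoba, *Uniform convergence of a singular perturbation problem*, Comm. Pure Appl. Math. 48 (1995).

[CC] X. Cabré, E. Cinti, *Sharp energy estimates for nonlinear fractional diffusion equations*, Calc. Var. Partial Differential Equations 49 (2014).

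[CCELM] E. A. Carlen, M. C. Carvalho, R. Esposito, J. L. Lebowitz, R. Marra, *Displacement convexity and minimal fronts at phase boundaries*, arXiv:0706.0133.

[CRS] L. Caffarelli, J.-M. Roquejoffre, O. Savin, *Nonlocal minimal surfaces*, Comm. Pure Appl. Math. 63 (2010).

[CS1] X. Cabré, Y. Sire, *Nonlinear equations for fractional Laplacians I: regularity, maximum principles, and Hamiltonian estimates*, Ann. Inst. H. Poincaré Anal. Non Linéaire 31 (2014).

[CS2] X. Cabré, Y. Sire, *Nonlinear equations for fractional Laplacians II: existence, uniqueness, and qualitative properties of solutions*, Trans. Amer. Math. Soc. 367 (2015); arXiv:1111.0796.

[DDPV] F. De Pas, S. Dipierro, M. Piccinini, E. Valdinoci, *Heteroclinic connections for fractional Allen–Cahn equations with degenerate potentials*, arXiv:2505.20054.

[DDV] F. De Pas, S. Dipierro, E. Valdinoci, *Optimal decay of heteroclinic solutions of the fractional Allen–Cahn equation with a degenerate potential*, arXiv:2604.06721.

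[DFGV] S. Dipierro, A. Farina, G. Giacomin, E. Valdinoci, *Density estimates for a (non)local variational model with degenerate double-well potential*, arXiv:2506.22193.

[dPKW] M. del Pino, M. Kowalczyk, J. Wei, *On De Giorgi's conjecture in dimension $N\ge9$*, Ann. of Math. 174 (2011).

[Fr] T. Frankel, *On the fundamental group of a compact minimal submanifold*, Ann. of Math. 83 (1966).

[FS] A. Figalli, J. Serra, *On stable solutions for boundary reactions: a De Giorgi-type result in dimension 4+1*, Invent. Math. 219 (2020).

[Gi] E. Giusti, *Minimal Surfaces and Functions of Bounded Variation*, Birkhäuser, 1984.

[I] T. Ilmanen, *A strong maximum principle for singular minimal hypersurfaces*, Calc. Var. Partial Differential Equations 4 (1996).

[Ma] F. Maggi, *Sets of Finite Perimeter and Geometric Variational Problems*, Cambridge University Press, 2012.

[Mo] L. Modica, *A gradient bound and a Liouville theorem for nonlinear Poisson equations*, Comm. Pure Appl. Math. 38 (1985).

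[PSV] G. Palatucci, O. Savin, E. Valdinoci, *Local and global minimizers for a variational energy involving a fractional norm*, arXiv:1104.1725.

[SV] O. Savin, E. Valdinoci, *Density estimates for a variational model driven by the Gagliardo norm*, J. Math. Pures Appl. 101 (2014).

[SZ] O. Savin, C. Zhang, *Density estimates for Ginzburg–Landau energies with degenerate double-well potentials*, arXiv:2506.17000.
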